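\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\SU{\operatorname{SU}}
\def\SO{\operatorname{SO}}
\def\U{\operatorname{U}}
\def\OO{\operatorname{O}}
\def\tr{\operatorname{tr}}
\def\Disc{\operatorname{Disc}}

\begin{document}

\title[Spectral rigidity of elliptic three-manifolds]
{Spectral rigidity of locally homogeneous elliptic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed locally homogeneous three-manifold with finite fundamental group is determined
up to isometry by its Laplace spectrum among all closed locally homogeneous three-manifolds. For
constant curvature this is a theorem of Ikeda. The main step is to recover the group of deck
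transformations from the spectrum, for every left invariant metric on $S^3$ which is not round. We do
so by comparing the leading terms contributed by the different parts of its Sato-Tate measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Call a closed connected locally homogeneous Riemannian three-manifold {\it elliptic} if its
fundamental group is finite. Such a manifold is a quotient $\Gamma\backslash X$, where $X$ is $\SU(2)$
with a left invariant metric and $\Gamma$ is a finite group of isometries acting freely
(\cite{LSS2}). Ikeda (\cite{Ikeda}), building on \cite{IY} and \cite{Yamamoto}, proved that
isospectral three-dimensional spherical space forms are isometric; see also \cite{Wolf}. Schmidt and
Sutton, and by another method Lauret (\cite{Lauret}), distinguished the left invariant metrics on
$\SU(2)$ and on $\SO(3)$ by their spectra.

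Lin, Schmidt and Sutton (\cite{LSS1}, \cite{LSS2}) studied the general case. They showed that a
locally homogeneous three-manifold isospectral to an elliptic one is elliptic, and that isospectral
locally homogeneous metrics on a fixed elliptic manifold are locally isometric. They observed that no
isospectral non-isometric elliptic pair is known, and left open whether one exists. Heat invariants
cannot decide this, because they see only the order of $\Gamma$. For instance, a Berger metric
descends to a lens space in two non-isometric ways, with the same heat invariants. We prove that no
such pair exists.

\begin{theorem}\label{T1}
Let $M$ and $M'$ be isospectral closed connected locally homogeneous three-manifolds. If $M$ has
finite fundamental group, then $M$ and $M'$ are isometric.
\end{theorem}

Most of the paper is spent on the following Theorem \ref{T2}.

\begin{theorem}\label{T2}
Let $X$ be $\SU(2)$ with a left invariant metric of non-constant curvature, and let $G$ be its isometry
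group. If two finite subgroups $\Gamma,\Gamma'$ of $G$ act freely and have isospectral quotients, then
they are conjugate in $G$.
\end{theorem}

The method is adapted from Yu's strong multiplicity one theorem for dimension data (\cite{Yu}). Yu
turns a relation between dimension data into a relation between Sato-Tate measures, separates the
parts of the space of conjugacy classes, and compares leading terms on each part. The spectrum of
$\Gamma\backslash X$ gives only sums of values of the dimension datum of $\Gamma$, one sum for each
eigenspace of $X$. For Berger metrics we show that the separation survives this summation. The center,
the rest of the identity component, and the other component of $G$ leave different kinds of terms in
the heat trace (Proposition \ref{P:separate}). This distinguishes all quotients except certain pairs of
lens spaces, which we treat arithmetically. For the remaining metrics we compare leading terms on the
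side of representations.

Analogues of Theorem \ref{T1} are known for the geometries $\mathrm{Nil}$ and $S^2\times\mathbb R$
(\cite{GW}, \cite{LSS1}). They fail for $\mathbb E^3$, $\mathbb H^3$ and $\mathbb H^2\times\mathbb R$;
see the references in \cite{LSS1}. Our use of the whole expansion attached to one closed geodesic is in
the spirit of Guillemin's wave invariants (\cite{Guillemin}). The heat coefficients needed in the last
section belong to the classical expansion for the asymmetric top (\cite{Watson}). We derive them in the
form we need.

\smallskip

\noindent{\it Notation and conventions.} Fix a basis of $\mathfrak{su}(2)$ with $[X_1,X_2]=X_3$ and
cyclically. For $a_1,a_2,a_3>0$, let $X$ be $\SU(2)$ with the left invariant orthonormal frame
$\sqrt{a_i}X_i$. Every left invariant metric is isometric to one of these. We call $X$ {\it Berger} if
exactly two of the $a_i$ are equal, and {\it triaxial} if they are distinct.

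For $j\in\frac12\mathbb Z_{\ge0}$ let $V_j$ be the irreducible representation of dimension $2j+1$. Its
character is $\chi_j(\theta)=\sin((j+\frac12)\theta)/\sin\frac\theta2$. The Laplacian acts on the second
factor of $L^2(X)=\bigoplus V_j\otimes V_j$ by
\[H=a_1J_1^2+a_2J_2^2+a_3J_3^2,\qquad J_i=\sqrt{-1}X_i.\]
We write $C_n$ for a cyclic subgroup of order $n$ in $\SO(3)$.

\section{Isometry groups and free actions}\label{S:groups}

Suppose $X$ is not round. By \cite{HL} (see also \cite[\S2]{LSS2}) its isometry group is
$G=(\SU(2)\times K)/\{\pm(1,1)\}$, acting by $x\mapsto\gamma xk^{-1}$. In the Berger case $K$ is the
normalizer of a circle, its image in $\SO(3)$ is $\OO(2)$, and $G^0=\U(2)$. In the triaxial case $K$ is
the quaternion group, and its image is the group $\mathcal K=\{1,k_1,k_2,k_3\}$ of half-turns about the
three axes.

Let $\Gamma\subset G$ be finite and act freely. If $|\Gamma|$ is even then $-1\in\Gamma$, as $-1$ is
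the only involution in $\SO(4)$ without fixed points. In that case put
$\bar\Gamma=\Gamma/\{\pm1\}\subset\SO(3)\times\SO(3)$. Freeness means that no element
$(\gamma,k)\ne1$ of $\bar\Gamma$ has two components with the same rotation angle. Some of the groups
below do not lie in $G^0$, and not all their quotients appear in the table in the arXiv version of
\cite{LSS2}. We therefore derive the lists directly.

\begin{lemma}\label{L:Berger-groups}
Let $X$ be Berger.
\begin{enumerate}
\item[(i)] If $\Gamma\not\subset\U(2)$, there are $n\ge1$ and a dihedral group $R\subset\OO(2)$ such
that $\bar\Gamma=C_n\times R$ with $n$ odd, or
\[\bar\Gamma=\{(\gamma,k)\in C_{2n}\times R:\gamma\in C_n\iff k\in\SO(2)\}\]
with $n$ even. So $\Gamma$ is determined up to conjugacy by $n$ and $|\Gamma|$. The largest angle of a
$\gamma$ paired with some $k\notin\SO(2)$ is $\pi-\pi/n$.
\item[(ii)] If $\Gamma\subset\U(2)$ and its image $P$ in $\U(2)/\U(1)=\SO(3)$ is not cyclic, then
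$\Gamma$ is determined up to conjugacy by $P$ and $|\Gamma\cap\U(1)|$.
\item[(iii)] If $\Gamma\subset\U(2)$ and $P$ is cyclic, then $\Gamma$ is conjugate to
$\Gamma_{q,p}=\langle\operatorname{diag}(\zeta,\zeta^p)\rangle$, where $\zeta=e^{2\pi i/q}$ and
$\gcd(p,q)=1$. The groups $\Gamma_{q,p}$ and $\Gamma_{q,p^{-1}}$ are conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P,R$ be the two projections of $\bar\Gamma$, and $P_0,R_0$ its intersections with the two
factors. Then $P/P_0\cong R/R_0$. Call the elements of $\OO(2)\setminus\SO(2)$ reflections; they have
angle $\pi$ in $\SO(3)$.

If $R_0$ contains a reflection, then every $\gamma\in P$ is paired with a reflection. So $P$ has no
involution and is cyclic of odd order. As $|R/R_0|\le2$, we get $\bar\Gamma=P\times R$.

Otherwise the sign character of $R$ gives a character of $P$ of order $2$ which is trivial on all
involutions. A non-cyclic finite subgroup of $\SO(3)$ is generated by elements of order $2$ and $3$, so
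$P$ is cyclic, of order $2n$ with $n$ even. Then $R/R_0$ is cyclic and generated by involutions, so it
has order $2$.

(ii) Write $|\Gamma\cap\U(1)|=2\ell$. Then $\bar\Gamma=\{(\gamma,k):k^\ell=\chi(\gamma)\}$ for a
character $\chi$ of $P$. Freeness gives $\chi(\gamma)\ne e^{\pm i\ell\theta}$ for $\gamma\ne1$ of angle
$\theta$. This determines $\chi$ on involutions, and these generate $P$ unless $P\cong A_4$. For $A_4$
it forces $\chi=1$ if $3\nmid\ell$, and $\chi\ne1$ if $3\mid\ell$. The two non-trivial characters are
exchanged by the normalizer of $A_4$.

(iii) The group $\Gamma$ is abelian, hence diagonalizable, and it acts faithfully on each eigenline.
\end{proof}

\begin{lemma}\label{L:triaxial-groups}
Let $X$ be triaxial. If $4\nmid|\Gamma|$, then $\Gamma$ is a cyclic group of left translations. If
$|\Gamma|=4n$, then $\bar\Gamma$ is conjugate to one of the following:
\begin{itemize}
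\item $\mathsf C=C_{2n}$, the dihedral group $\mathsf D$ of order $2n$ $(n\ge2)$, or a polyhedral group
$\mathsf X$, all in the first factor;
\item $\mathsf T_i$ $(i=1,2,3)$, the group of Lemma \ref{L:Berger-groups}(i) with $R=\langle k_i\rangle$;
\item $\mathsf P=C_{n/2}\times\mathcal K$, with $n/2$ odd.
\end{itemize}
\end{lemma}

\begin{proof}
If $\Gamma$ does not consist of left translations, choose $\OO(2)\supset\mathcal K$ so that $R$
contains a reflection, and apply Lemma \ref{L:Berger-groups}(i). The second form there cannot occur
with $R=\mathcal K$, since it would contain a pair of involutions.
\end{proof}

\section{The heat trace against a Sato-Tate measure}\label{S:trace}

For $g\in G$ put $Z(g,t)=\tr(g\,e^{-t\Delta})$. The heat trace of $\Gamma\backslash X$ is
\[Z_\Gamma(t)=\frac1{|\Gamma|}\sum_{g\in\Gamma}Z(g,t),\]
which is the integral of this class function against the Sato-Tate measure of $\Gamma$. Isospectral
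quotients of $X$ have the same volume, so their groups have the same order.

In this section and the next, $X$ is Berger, with $a_1=c$ and $a_2=a_3=a$. Put
\[b=c-a,\qquad\sigma=ab/c\ne0,\qquad L=a/c,\qquad\kappa=1-2L.\]
For a meromorphic function $h(y)$ define the Gaussian mean
\[\langle h\rangle_t=(4\pi)^{-1/2}\,\mathrm{p.v.}\!\int_{\mathbb R}h(\sqrt{\sigma t}\,w)e^{-w^2/4}\,dw,\]
where $\sqrt{\sigma t}$ is imaginary if $\sigma<0$. It depends only on the even part of $h$. For the
even functions used below, which are regular at $0$, we have
\begin{equation}\label{Eq:mean}
\langle h\rangle_t\sim\sum_{k\ge0}h^{(2k)}(0)\frac{(\sigma t)^k}{k!}\qquad(t\to0).
\end{equation}

\begin{lemma}\label{L:trace}
\begin{enumerate}
\item[(i)] If $g\in\U(2)$ is not central, then $e^{-at/4}Z(g,t)$ equals
\[-\sqrt{\frac{\pi}{4ct}}\sum_{(A,B)}\frac{e^{-A^2/ct}}{\sin\frac{A-B}2}
\Big\langle\csc\frac{B-\kappa A+y}2\Big\rangle_t+\frac{R(t)}t.\]
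Here $(e^{iA},e^{iB})$ runs over both orderings of the eigenvalues of $g$, the angle $A$ runs over all
real lifts, and $B$ is any one lift.
\item[(ii)] If $g\in\U(1)$, then $e^{-at/4}Z(g,t)$ equals
\[\frac{2\sqrt\pi}{a\sqrt c\,t^{3/2}}\sum_{e^{iA}=g}e^{-A^2/ct}
\Big\langle\frac{LA+y/2}{\sin(LA+y/2)}\Big\rangle_t+\frac{R(t)}{t^2}.\]
\item[(iii)] Let $g=(\gamma,k)\notin\U(2)$, where $\gamma$ has angle $\pi-\vartheta$ in $\SO(3)$ and
$0<\vartheta\le\pi$. Then $e^{-at/4}Z(g,t)$ is $t^{-1/2}$ (if $\vartheta<\pi$) or $t^{-3/2}$ (if
$\vartheta=\pi$) times a series in the exponentials $e^{-(\vartheta+2\pi l)^2/4at}$, $l\in\mathbb Z$.
The coefficients are constants of size $O(1+|l|)$, and the leading one is positive.
\end{enumerate}
In (i) and (ii), $R=0$ if $b>0$. If $b<0$, each $A$ contributes to $R(t)$ at most $O(1+|A|)$ terms
$re^{-\eta/t}$, with constants $r=O(1+|A|)$ and $\eta\ge A^2/a$.
\end{lemma}

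\begin{proof}
Let $g\in\U(2)$ and $\theta=A-B$. The eigenvalue on the weight $m$ of $V_j$ is $aj(j+1)+bm^2$. Now
$e^{-btm^2}$ is the mean of $e^{imS}$ for a Gaussian variable $S$ of variance $2bt$, which is purely
imaginary if $b<0$. Hence $e^{-at/4}Z(g,t)$ is the mean of $Q(A+B+S)$, where
\[Q(s)=\sum_j\chi_j(\theta)\chi_j(s)e^{-at(j+1/2)^2}.\]
The interchange is allowed for $b<0$ because $|b|<a$. By Poisson summation,
\[Q(s)=\frac{\sqrt{\pi/at}}{2\sin\frac\theta2\sin\frac s2}\sum_{l\in\mathbb Z}
\Big(e^{-(s-\theta+4\pi l)^2/4at}-e^{-(s+\theta+4\pi l)^2/4at}\Big).\]
For $\theta=0$ this becomes
\[Q(s)=\frac{2\sqrt\pi}{(at)^{3/2}}\sum_{l\in\mathbb Z}\frac{(s+4\pi l)/2}{\sin(s/2)}e^{-(s+4\pi l)^2/4at}.\]
The function $Q$ is entire. So we may average over two parallel contours on either side of the given
one and integrate term by term, which produces principal values.

The numbers $s\pm\theta+4\pi l$ are the numbers $2A+S$, with $A$ as in the statement. We have
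\[\frac{S^2}b+\frac{(2A+S)^2}a=\frac{4A^2}c+\frac{y^2}\sigma,\qquad y=S+\frac{2Ab}c,\]
and $A+B+S=B-\kappa A+y$. For $b>0$ this gives (i) and (ii). For $b<0$, move the vertical contour from
$\operatorname{Re}S=0$ to $\operatorname{Re}y=0$. The real poles met on the way give $R(t)$. The left
side of the last display is concave in real $S$, with its maximum at $y=0$. So at these poles it is at
least $4A^2/a$, its value at $S=0$.

In (iii), $k$ sends the weight $m$ to $-m$ and acts on the zero weight by $(-1)^j$. So
\[e^{-at/4}Z(g,t)=\sum_{j\in\mathbb Z_{\ge0}}\frac{\cos((j+\frac12)\vartheta)}{\cos(\vartheta/2)}
e^{-at(j+1/2)^2},\]
read as a limit when $\vartheta=\pi$. Now apply Poisson summation.
\end{proof}

Given $\Gamma$, count the pairs formed by a non-central $g\in\Gamma\cap\U(2)$ and an ordering of its
eigenvalues equal to $(e^{iA},e^{iB})$. Let $\nu(A,B)$ be this number for $\Gamma$ minus the number
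for $\Gamma'$. Put
\[D(A,B)=\frac{\nu(A,B)}{\sin\frac{A-B}2}\qquad(A,B\in\mathbb R),\]
with $D=0$ where $\nu=0$.

\begin{proposition}\label{P:separate}
Suppose that $\Gamma$ and $\Gamma'$ act freely and have isospectral quotients. Then:
\begin{enumerate}
\item[(i)] $\Gamma\cap\U(1)=\Gamma'\cap\U(1)$;
\item[(ii)] the sums of $Z(g,t)$ over $\Gamma\setminus\U(2)$ and over $\Gamma'\setminus\U(2)$ are equal;
\item[(iii)] $D(A,2\kappa A-B)=D(A,B)$ for all $A>0$ and all $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
The identity elements cancel, and no other element has eigenvalue $1$. The terms with $(A,B)$ and
$(-A,-B)$ agree. So Lemma \ref{L:trace} gives $0=\sum_\eta e^{-\eta/t}\Phi_\eta(t)$, summed over a
discrete set of $\eta>0$, with
\[\Phi_\eta=t^{-3/2}(\alpha\langle u\rangle_t+\beta)+t^{-1/2}(\langle h\rangle_t+\beta')
+\beta''t^{-1}+\beta'''t^{-2}.\]
Here, with $A=\sqrt{c\eta}$:
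\begin{itemize}
\item $u$ is the even part of $(LA+y/2)/\sin(LA+y/2)$, and $\alpha$ is a non-zero multiple of the
difference of the masses of the two Sato-Tate measures at $e^{iA}\in\U(1)$;
\item $h$ is a non-zero multiple of
\[\sum_{B\bmod2\pi}D(A,B)\Big(\csc\frac{B-\kappa A+y}2+\csc\frac{B-\kappa A-y}2\Big);\]
\item $\beta,\beta'$ come from the elements outside $\U(2)$, and $\beta'',\beta'''$ come from $R(t)$.
\end{itemize}
Note that $u(0)\ne0$: it is $LA/\sin LA$, or $\pm1$ if $\sin LA=0$.

The Gaussian mean of $1/(y-y_0)$ is $O(t^{-1/2})$ uniformly in $y_0$. Hence the $\Phi_\eta$ are bounded
by a fixed polynomial in $\eta$ and $1/t$ for $t\le1$. The number of exponents below a given bound
also grows polynomially.

We show by induction on $\eta$ that all the data in $\Phi_\eta$ vanish. If this holds for smaller
exponents, then $\Phi_\eta=O(t^\infty)$. By (\ref{Eq:mean}), $\beta''=\beta'''=0$ and
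$\alpha u(0)+\beta=0$. On the level of the series (\ref{Eq:mean}) we have
$\langle yF\rangle_t=2\sigma t\langle F'\rangle_t$. Since $\sigma\ne0$, the even meromorphic function
\[2\sigma\alpha\Big(\frac{u(y)-u(0)}y\Big)'+h(y)+\beta'\]
therefore has zero Taylor series, and so vanishes. As $y\to i\infty$ it equals
$\beta'+2\sigma\alpha u(0)y^{-2}$ up to an exponentially small error. Thus $\beta'=\alpha=\beta=0$ and
$h=0$. In particular $\Phi_\eta=0$ exactly, and the induction continues.

Now (i) and (ii) follow. The vanishing of the residue of $h$ at $y=\kappa A-B$ is (iii).
\end{proof}

\section{Quotients of a Berger sphere}\label{S:Berger}

We use the following consequence of Hecke's equidistribution theorem for prime ideals (\cite{Hecke}).
Let $F$ be a primitive integral binary quadratic form with positive coefficients and non-square
discriminant, and suppose that $F(x_0,y_0)$ is prime to $M$. Then $F(x,y)$ is prime for infinitely many
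pairs of positive integers $(x,y)\equiv(x_0,y_0)\pmod M$.

\begin{proposition}\label{P:lens}
If the quotients of a Berger sphere by $\Gamma_{q,p}$ and $\Gamma_{q,p'}$ are isospectral, then
$p'\equiv p^{\pm1}\pmod q$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{P:separate}(i), $\ell=\gcd(p-1,q)$ equals $\gcd(p'-1,q)$. Write
$q=\ell N$, $p=1+\ell s$ and $p'=1+\ell s'$, where $s,s'$ are units modulo $N$. Then $N>2$, since
otherwise $p\equiv p'$.

{\it Step 1: $q$ divides $4L$.} Take $A=2\pi/q$, and write $\nu(x)=\nu(A,2\pi x/q)$ and
$S(x)=\sin(\pi(1-x)/q)$. As a function modulo $q$,
\[\nu=\delta_p+\delta_{p^{-1}}-\delta_{p'}-\delta_{p'^{-1}},\]
and no positive term cancels a negative one. Let $\nu(x)\ne0$ and put $\tilde x=2\kappa-x$. By
Proposition \ref{P:separate}(iii), $\tilde x$ is an integer in the support of $\nu$, and
\begin{equation}\label{Eq:sines}
\nu(x)S(\tilde x)=\nu(\tilde x)S(x).
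\end{equation}
Both $4S(x)^2$ and $4S(\tilde x)^2$ have the form $(1-\xi)(1-\bar\xi)$ with $\xi$ a primitive $N$-th
root of unity. They have the same norm to $\mathbb Q$, and their ratio is rational, so they are equal.
Hence $\tilde x-1\equiv\pm(x-1)\pmod q$.

The minus sign means $q\mid2-2\kappa=4L$. If this fails, then $\tilde x=x+lq$ for every $x$ in the
support. By (\ref{Eq:sines}) $l$ is even, so $x\equiv\kappa\pmod q$. This is impossible, because the
support has at least two points. Thus $4L=kq$ for an integer $k>0$, and (\ref{Eq:sines}) reads
\[\nu(2-x)=-(-1)^k\nu(x).\]

{\it Step 2: we may assume $s'=s+N/2$.} Let $k$ be even. After inverting $p'$ if necessary, we have
$p'\equiv2-p^{-1}$ and $p'^{-1}\equiv2-p$. Multiplying these gives $2(p+p^{-1}-2)\equiv0$. Since
$p-p'\equiv p+p^{-1}-2$ is non-zero, it is $q/2$. So $s'\equiv s+N/2\pmod N$. Also
$(p-1)^2\equiv q/2\pmod q$, which gives $\ell\equiv N/2\pmod N$.

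Let $k$ be odd. Then $2-p$ is $p$ or $p^{-1}$ modulo $q$, and the first is excluded by $N>2$. Hence
$(p-1)^2\equiv0\pmod q$, that is, $N\mid\ell$. So $p^{\pm1}\equiv1\pm\ell s$ and
$p'^{\pm1}\equiv1\pm\ell s'$. At $A=4\pi/q$ these formulas give $\nu(A,2A-B)=\nu(A,B)$, while
Proposition \ref{P:separate}(iii) gives $\nu(A,2A-B)=-\nu(A,B)$. Thus $\nu(A,\cdot)=0$, and
$2s'\equiv\pm2s\pmod N$. After inverting $p'$ if necessary, $s'\equiv s+N/2$.

In both cases $4\mid N$, because $s$ and $s+N/2$ are units. If $k$ is odd then $N\ge8$, since for $N=4$
we would get $p'\equiv p^{-1}$.

{\it Step 3: the multiplicities.} Consider the harmonic polynomials of bidegree $(Q+\ell d,Q)$ on
$\mathbb C^2$, with $Q,d\ge0$. Together with their conjugates, they contain all invariants of the two
groups. With $U=2Q+1$, their eigenvalue $\lambda$ satisfies
\begin{equation}\label{Eq:lambda}
4\lambda+a=a(U^2+2\ell dU)+c\ell^2d^2.
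\end{equation}
Their weights under the diagonal torus are $(\ell d-\beta,\beta)$ with $-Q\le\beta\le\ell d+Q$, each
occurring once. Such a weight is fixed by $\Gamma_{q,p}$ if and only if
$\beta\equiv-d\bar s\pmod N$, where $s\bar s\equiv1$. For $\Gamma_{q,p'}$ replace $\bar s$ by
$\bar s+N/2$.

So the two groups have the same number of invariants when $d$ is even. For odd $d$ the difference is
\[f(U,d)=\sum_{\beta=-Q}^{\ell d+Q}\omega(\beta+d\bar s),\]
where $\omega$ has period $N$, $\omega(0)=1$, $\omega(N/2)=-1$, and $\omega$ vanishes on the other
classes. It suffices to find positive odd $U,d$ with $f(U,d)\ne0$ such that no other positive odd pair
gives the same $\lambda$.

If $k$ is even, take $U=d=1$, the unique minimum of (\ref{Eq:lambda}). Since $\ell\equiv N/2\pmod N$
and $\bar s$ is odd, $f(1,1)=\pm1$.

If $k$ is odd, write $\ell=N\ell'$, and write $k=vk_0$, $\ell'=v\ell_0$ with $\gcd(k_0,\ell_0)=1$. As
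$a=ckq/4$, the right side of (\ref{Eq:lambda}) is a constant multiple of the primitive form
\[F(U,d)=k_0U^2+2vk_0\ell_0N\,Ud+4\ell_0d^2.\]
Its discriminant is a rational square times $M_0(M_0-1)$, where $M_0=k\ell'N^2/4>1$, so it is not a
square. The function $f$ is periodic modulo $2N$ in both variables. If $d\equiv s\pmod N$ and
$3\le U\le N-3$, then $f(U,d)=\sum_{|\beta|\le Q}\omega(\beta+1)=1$.

Let $r$ be the product of the odd primes dividing $N$. Require $U\equiv1$ modulo those which divide
$\ell_0$, and $U\equiv0$ modulo the others. There is such an odd $U$ with $3\le U\le2r+1\le N-3$. Then
$F(U,d)$ is prime to $2N$. By Hecke's theorem we may change $(U,d)$ modulo $2N$ so that
$F(U,d)=\varpi$ is prime, with $U,d>0$.

Suppose that also $F(U',d')=\varpi$ with $U',d'$ positive and odd. We follow Euler's argument for sums
of two squares. One has the identity
\[\varpi\,(U'd'-Ud)=(Ud'-U'd)(k_0UU'-4\ell_0dd').\]
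Each of $k_0U^2$, $k_0U'^2$, $4\ell_0d^2$, $4\ell_0d'^2$ is less than $\varpi$. So both factors on the
right are less than $\varpi$ in absolute value, and one of them must vanish. The second is odd. Hence
$Ud'=U'd$, and $(U',d')=(U,d)$.
\end{proof}

\begin{example}
The last step cannot be omitted. For $a=4c$, the groups $\Gamma_{8,3}$ and $\Gamma_{8,7}$ satisfy all
three conclusions of Proposition \ref{P:separate}. The eigenvalue $5c$ has multiplicity $0$ for the
first and $2$ for the second.
\end{example}

\begin{proposition}\label{P:Berger}
Theorem \ref{T2} holds when $X$ is Berger.
\end{proposition}

\begin{proof}
Suppose that one of the groups is not contained in $\U(2)$. By Proposition \ref{P:separate}(ii) and
Lemma \ref{L:trace}(iii), neither is the other, and they have the same least value of $\vartheta$. By
Lemma \ref{L:Berger-groups}(i) they are conjugate.

Now let both lie in $\U(2)$, with images $P,P'$ in $\SO(3)$. By Proposition \ref{P:separate}(i) they
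have the same central part, so $|P|=|P'|$. The weights $m$ and $-m$ contribute equally to each
eigenvalue. Hence, for integral $j$, the multiplicity of $aj(j+1)$ is congruent to $\dim V_j^P$
modulo $2$. Now $\dim V_1^P$ is odd exactly when $P$ is cyclic. Also $\dim V_2^P$ is $1$ for dihedral
$P$ of order at least $6$, and $0$ for polyhedral $P$. So $P$ and $P'$ are conjugate. We conclude by
Lemma \ref{L:Berger-groups}(ii), (iii) and Proposition \ref{P:lens}.
\end{proof}

\section{Quotients of a triaxial sphere}\label{S:triaxial}

Let $a_1>a_2>a_3$. Scale so that $a_1-a_3=1$, and put $z=a_2-a_3\in(0,1)$. Only integral $j$ occur in
this section. An eigenvector of $H$ has {\it type} $0$ if $\mathcal K$ fixes it, and {\it type} $i$ if
its stabilizer in $\mathcal K$ is $\langle k_i\rangle$.

We recall the classical description of the asymmetric top (\cite{KI}, \cite{Ince}). The eigenvalues of
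$H$ on $V_j$ are simple, and equal to
\[E(j,r)=a_3j(j+1)+h_r(j),\qquad0\le r\le2j.\]
Here $h_0(j)<h_1(j)<\dots<h_{2j}(j)$ are the lowest eigenvalues of the Lam\'e operator
$-d^2/dx^2+j(j+1)z\operatorname{sn}^2x$, with modulus $\sqrt z$, on functions having the real period of
$\operatorname{sn}$. For $r=0,1,2$ the types are $0,3,2$ when $j$ is even, and $1,2,3$ when $j$ is odd.

By the min-max principle, $E(j,r)$ is strictly increasing in $j$ as well as in $r$, and $E(j,0)$ is a
concave function of $j(j+1)$. The lowest values come from matrices of size at most two:
\[\begin{array}{c|ccc}
j&h_0(j)&h_1(j)&h_2(j)\\\hline
1&z&1&1+z\\
2&2+2z-2\sqrt{1-z+z^2}&1+z&1+4z\\
3&2+5z-2\sqrt{1-z+4z^2}&5+2z-2\sqrt{4-z+z^2}&5+5z-2\sqrt{4-7z+4z^2}
\end{array}\]
and $h_1(4)=5+5z-2\sqrt{4+z+4z^2}$. In particular,
\begin{equation}\label{Eq:low}
E(1,1)<E(1,2)<E(2,1)\le E(j,r)\qquad(j\ge2,\ r\ge1).
\end{equation}

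Let $|\Gamma|=4n$. Put $N_j=1+2\lfloor j/n\rfloor$. Put $d_j=(-1)^{\lfloor j/n\rfloor}$ if $n$ is even,
and $d_j=N_j$ if $n$ is odd. Counting invariant weights shows that an eigenvector in $V_j$ contributes
its eigenvalue to $\Gamma\backslash X$ with the following multiplicity.
\begin{itemize}
\item For $\mathsf C$: $1+2\lfloor j/2n\rfloor$. For $\mathsf D$: $(N_j+(-1)^j)/2$.
\item For $\mathsf X$: $\dim V_j^{\mathsf X}$, which is $0$ for $j=1,2$.
\item For $\mathsf T_i$: $(N_j+d_j)/2$ for the types $0$ and $i$, and $(N_j-d_j)/2$ for the other two.
\item For $\mathsf P$: $1+2\lfloor2j/n\rfloor$ for the type $0$, and $0$ for the others.
\end{itemize}
When two groups are compared, we call $E(j,r)$ a {\it term} if its two multiplicities differ, and we
call their difference its {\it coefficient}. Isospectrality means that the terms cancel.

\begin{lemma}\label{L:easy}
Two different groups of the same order in Lemma \ref{L:triaxial-groups} do not have isospectral
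quotients, except possibly for $\mathsf D$ and $\mathsf T_i$ with $i\in\{2,3\}$.
\end{lemma}

\begin{proof}
The least positive value $E(1,0)$ occurs only for $\mathsf C$ and $\mathsf T_1$. If $n=1$, it occurs
with multiplicities $1$ and $3$. For each remaining pair we list the lowest term with $r=0$ and the
lowest term with $r\ge1$, with their coefficients, using (\ref{Eq:low}).
\begin{itemize}
\item $\mathsf C-\mathsf T_1$, $n\ge2$: $E(n,0)$ has $-2$ if $n$ is odd, and there is no term with
$r=0$ if $n$ is even; $E(1,1)$ has $1$.
\item $\mathsf T_2-\mathsf T_3$: there is no term with $r=0$, and $E(1,1)$ is a term.
\item $\mathsf P-\mathsf T_i$, $i\ge2$: $E(\frac n2+1,0)$ has $2$ (or $4$ if $n=2$); $E(1,i-1)$ has $-1$.
\item $\mathsf P-\mathsf D$: $E(\frac n2+1,0)$ has $2$ and $E(2,1)$ has $-1$ (or $3$ and $-2$ if $n=2$).
\end{itemize}
In each case the leading term survives, even when the two values coincide. Finally, subtract
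$\mathsf X$ from $\mathsf D$, $\mathsf P$, $\mathsf T_2$ or $\mathsf T_3$. Then $E(2,0)$ has a positive
coefficient, and any term which is not larger has $j=1$ and a positive coefficient.
\end{proof}

\begin{lemma}\label{L:hard}
For $i\in\{2,3\}$, the quotients by $\mathsf D$ and $\mathsf T_i$ are not isospectral.
\end{lemma}

\begin{proof}
Suppose they are. Put $\rho=i-1$ and $\rho'=3-\rho$. In $\mathsf D-\mathsf T_i$ the coefficient of
$E(j,\rho)$ is $(-1)^j(1+d_j)/2$. The coefficients of $E(j,0)$ and $E(j,\rho')$ are $(-1)^j(1-d_j)/2$,
which is $0$ for $j<n$ and $(-1)^{j-n}$ for $n\le j<2n$. For $j=2$ no coefficient is negative. Put
\[x_j=E(j,\rho),\qquad y_l=E(n+l,0).\]
By (\ref{Eq:low}), the leading term is $x_1$, with coefficient $-1$, or $y_0$, with coefficient $1$.
Hence $y_0=x_1$.

{\it Let $n\ge3$.} From $y_0=x_1$ we get $h_0(3)<1+z$, that is, $z<1/4$. In this range, squaring the
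formulas above gives
\[h_1(4)\ge h_2(2),\qquad h_\rho(3)-h_\rho(2)\ge\tfrac54\big(h_\rho(2)-h_\rho(1)\big).\]
Hence $E(4,\rho')>x_2$ and $x_3-x_2>\frac54(x_2-x_1)$.

The terms $x_2$, $y_2$ and $E(n,\rho')$ have coefficient $1$, and $y_1$ has coefficient $-1$. Every
negative term other than $x_1$ and $y_1$ satisfies one of the following:
\begin{itemize}
\item it is greater than $y_2$ (when $r=0$);
\item it is at least $E(n+1,\rho')$ (when $r=\rho'$);
\item it is at least $x_3$ (when $r=\rho$ or $r\ge3$).
\end{itemize}
All these exceed $\min(x_2,y_2)$. So this minimum must cancel with $y_1$, and $y_1=x_2$. By concavity,
\[y_2-y_1\le\frac{n+2}{n+1}(y_1-y_0)\le\frac54(x_2-x_1)<x_3-x_2,\]
so $y_2<x_3$. Remove the cancelling pairs $(x_1,y_0)$ and $(y_1,x_2)$. The positive term
$\min(y_2,E(n,\rho'))$ is now smaller than every negative term, which is a contradiction.

{\it Let $n=2$.} After removing $x_1$ and $y_0$, the lowest negative term is $E(3,0)$. Only a term with
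$j=2$ can cancel it, and the lowest such term is $E(2,\rho')$. Thus $E(2,0)=E(1,\rho)$ and
$E(3,0)=E(2,\rho')$. Put $y=a_i/a_1$ and $x=a_{5-i}/a_1$. Clearing the square roots, we get
\begin{equation}\label{Eq:two}
y=\frac{3(1-x)^2}{8(1+x)},\qquad1=4x+y(2+12x-5y).
\end{equation}

We obtain a third condition from $t\to0$. The two deck groups share a subgroup of index two, so the
sums of $Z(g,t)>0$ over the remaining cosets are equal. By Varadhan's formula (\cite{Varadhan}),
$4t\log Z(g,t)\to-\min_w\operatorname{dist}(w,gw)^2$. So the two cosets have the same least
displacement. For $\mathsf D$ the coset consists of left translations of order $4$, which move every
point by at least $\pi/\sqrt{a_1}$. For $\mathsf T_i$, after a conjugation, it contains
$(\exp\frac\pi2X_i,\exp\pi X_i)$, which moves the identity by at most $\pi/(2\sqrt{a_i})$. Hence
$y\le1/4$.

In the first equation of (\ref{Eq:two}), $y$ decreases with $x$, so $x>1/8$. The second equation gives
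$x<1/4$, and its right side increases with $y$ in this range. We now use the two equations alternately:
\[x<\tfrac14\ \Rightarrow\ y>\tfrac16\ \Rightarrow\ x<\tfrac15\ \Rightarrow\ y>\tfrac15
\ \Rightarrow\ x<\tfrac18.\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The two groups have the same order. Apply Proposition \ref{P:Berger} if $X$ is Berger, and Lemmas
\ref{L:triaxial-groups}, \ref{L:easy} and \ref{L:hard} if $X$ is triaxial.
\end{proof}

\section{Elliptic manifolds with equal spectra}\label{S:local}

To deduce Theorem \ref{T1} we must identify the universal covers. The first four heat invariants leave
an ambiguity when the fundamental groups have different orders (\cite{LSS2}), so we need one more.

Put $\lambda_1=\sqrt{a_2a_3/a_1}$ and $\mu_1=(\lambda_2+\lambda_3-\lambda_1)/2$, and cyclically. The
non-zero Christoffel symbols of our frame are among the $\pm\mu_i$ (\cite{Milnor}). Let $e_1,e_2,e_3$ be
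the elementary symmetric functions of the $\mu_i$, and let $\Disc=\prod_{i<j}(\mu_i-\mu_j)^2$. Then
$e_1>0$ and $a_i=\mu_i^2+e_2$. Heat invariants are local, so
\[Z_\Gamma(t)\sim\frac{\operatorname{vol}(\Gamma\backslash X)}{(4\pi t)^{3/2}}
\exp\Big(\sum_{n\ge1}K_nt^n\Big),\]
where $K_n$ is a symmetric homogeneous polynomial of degree $2n$ in the $\mu_i$.

\begin{lemma}\label{L:K}
For some constant $C$, we have
\begin{gather*}
K_1=\tfrac13e_2,\qquad K_2=\tfrac2{45}(e_2^2-3e_1e_3),\\
K_3=-\tfrac{32}{2835}(2e_2^3-9e_1e_2e_3+27e_3^2)-\tfrac1{105}\Disc,\\
K_4=C(e_2^2-3e_1e_3)^2+\tfrac2{945}(e_1^2+e_2)\Disc.
\end{gather*}
\end{lemma}

\begin{proof}
For $\mu=(w,z,z)$ we have $a=2z(w+z)$, $c=(w+z)^2$ and $\sigma=2z(w-z)$. For $b>0$, Lemma
\ref{L:trace}(ii) with $g=1$ gives
\begin{equation}\label{Eq:axial}
\sum_nK_nt^n=\frac{at}4+\log\Big\langle\frac{y/2}{\sin(y/2)}\Big\rangle_t
=\frac{at}4+\frac{\sigma t}{12}+\frac{(\sigma t)^2}{90}+\frac{8(\sigma t)^3}{2835}+\cdots.
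\end{equation}
On this plane $e_2^2-3e_1e_3=\sigma^2/4$ and $2e_2^3-9e_1e_2e_3+27e_3^2=-\sigma^3/4$. A symmetric
polynomial which vanishes on the plane is divisible by $\Disc$. So the lemma holds with undetermined
terms $\gamma\Disc$ in $K_3$ and $(\alpha e_1^2+\beta e_2)\Disc$ in $K_4$.

To find $\alpha,\beta,\gamma$, take $(a_1,a_2,a_3)=(c,a+\epsilon,a-\epsilon)$ and absorb $t$ into these
parameters. Write the heat trace of $X$ as $Z_0+\epsilon^2Z_2+\cdots$. Put $J=j(j+1)$ and
$W(m)=(J-m^2)^2-m^2$. The perturbation $J_2^2-J_3^2$ joins the weights $m-1$ and $m+1$, with squared
matrix entry $W(m)/4$. Duhamel's formula gives
\[16bZ_2=\sum_j(2j+1)e^{-aJ}\sum_{|m|\le j}W(m)\frac{e^{-b(m-1)^2}-e^{-b(m+1)^2}}m,\]
where the term $m=0$ is read as a limit. Apply $\partial_b+1$, shift $m$, and use
\[(1-m)W(m+1)+(1+m)W(m-1)=2J^2+(m^2-1)(4J-6m^2).\]
In the variables $a,c$ the result is
\begin{equation}\label{Eq:pde}
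8(\partial_c+1)\big((c-a)Z_2\big)=(\partial_a^2+4\partial_a\partial_c+2\partial_a-\partial_c)Z_0.
\end{equation}

Heat expansions may be differentiated with respect to parameters (\cite[Chapter 2]{BGV}). So
(\ref{Eq:pde}) holds for the formal series, and we expand each homogeneous component in powers of $a$.
By (\ref{Eq:axial}),
\[\log Z_0=\mathrm{const}-\log a-\tfrac12\log c+\tfrac13a+O(a^2).\]
Write $8(c-a)Z_2/Z_0=a^{-2}R_0(c)+a^{-1}R_1(c)+O(1)$. The operator $\partial_c+1-\frac1{2c}$ is
injective on formal Laurent series. By (\ref{Eq:pde}) it sends $R_0$ to $2$ and $R_1$ to
$\frac2c-\frac83$. Hence
\[R_0=4c-\tfrac83c^2+\tfrac{16}{15}c^3-\tfrac{32}{105}c^4+\tfrac{64}{945}c^5+\cdots,
\qquad R_1=-4+\tfrac23R_0.\]

The volume is proportional to $(a_1a_2a_3)^{-1/2}$, so the coefficient of $\epsilon^2$ in $\sum K_n$ is
$Z_2/Z_0-1/(2a^2)$. Now take $\mu=(w,z+\delta/2,z-\delta/2)$. Then $a$ is unchanged, $\epsilon=z\delta$
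with $z^2=a^2/4c$, and $c$ decreases by $\delta^2/4$. By (\ref{Eq:axial}), the change of $c$ contributes
only $O(z^2)\delta^2$. Modulo $z^2$, the coefficient of $\delta^2$ in $\sum K_n$ is therefore
\[\frac1{32c}\Big(\frac{R_0}c-4+a\Big(\frac{R_1}c+\frac{R_0}{c^2}\Big)\Big),
\qquad c\equiv w^2+2wz,\quad a\equiv2wz.\]
For $K_3$ this is $-\frac1{105}w^4+O(z)$, and for $K_4$ it is $\frac2{945}w^6+\frac4{945}w^5z+O(z^2)$.
The formulas with undetermined coefficients give $\gamma w^4+O(z)$ and
$\alpha w^6+2\beta w^5z+O(z^2)$. So $\gamma=-\frac1{105}$ and $\alpha=\beta=\frac2{945}$.
\end{proof}

\begin{lemma}\label{L:cover}
Two left invariant metrics on $\SU(2)$ with the same $K_1,\dots,K_4$ are isometric.
\end{lemma}

\begin{proof}
By $K_1$ and $K_2$, the two metrics share $p=e_2$ and $r=e_1e_3$. Let $E,E'>0$ be their values of
$e_1^2$. It suffices to show that $E=E'$, so suppose not. Put $d=p^2-4r$ and $k=p(p^2-9d)/2$. Then
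\[\Disc=dE+k-27r^2/E,\]
and $105K_3+dE+5r^2/E$ depends only on $p$ and $r$. Hence $dEE'=5r^2$. If $d=0$, then $e_2=e_3=0$ and
some $\lambda_i$ vanishes, which is impossible. So $d>0$, and
\[\Disc=dE-\tfrac{27}5dE'+k,\qquad\Disc'=dE'-\tfrac{27}5dE+k.\]

Equality of $K_4$ means $(E+p)\Disc=(E'+p)\Disc'$. Dividing the difference by $E-E'$ gives
\[d(E+E')=-p(5p^2+19d)/10.\]
Thus $p<0$, and we scale to $p=-1$. Then $0\le\Disc+\Disc'=\frac{16}{25}(d-5)$, so $d\ge5$. On the
other hand, $(E+E')^2>4EE'$ reads $(5+19d)^2>125d(d-1)^2$. This fails for $d\ge5$, because then
$5+19d\le25(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By the main theorem of \cite{LSS1}, a closed locally homogeneous three-manifold which has the same
first four heat invariants as an elliptic one is elliptic. So $M'$ is elliptic. By Lemma \ref{L:cover},
$M$ and $M'$ have the same universal Riemannian cover $X$. If $X$ is round, they are isometric by
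Ikeda's theorem (\cite{Ikeda}). Otherwise their deck groups are conjugate by Theorem \ref{T2}.
\end{proof}

Our proof uses the freeness of the action in an essential way, and it compares $M$ only with locally
homogeneous manifolds. This leaves the following questions.

\begin{question}
Does Theorem \ref{T2} hold for all finite subgroups of $G$, that is, for orbifold quotients? Does
Theorem \ref{T1} hold when $M'$ is an arbitrary closed Riemannian manifold?
\end{question}

\begin{thebibliography}{99}

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{GW} C. Gordon, E. Wilson, \emph{The spectrum of the Laplacian on Riemannian Heisenberg
manifolds}, Michigan Math. J. \textbf{33} (1986).

\bibitem{Guillemin} V. Guillemin, \emph{Wave-trace invariants}, Duke Math. J. \textbf{83} (1996).

\bibitem{HL} K. Y. Ha, J. B. Lee, \emph{The isometry groups of simply connected 3-dimensional unimodular
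Lie groups}, J. Geom. Phys. \textbf{62} (2012).

\bibitem{Hecke} E. Hecke, \emph{Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der
Primzahlen II}, Math. Z. \textbf{6} (1920).

\bibitem{Ikeda} A. Ikeda, \emph{On the spectrum of a Riemannian manifold of positive constant
curvature}, Osaka J. Math. \textbf{17} (1980).

\bibitem{IY} A. Ikeda, Y. Yamamoto, \emph{On the spectra of 3-dimensional lens spaces}, Osaka J. Math.
\textbf{16} (1979).

\bibitem{Ince} E. L. Ince, \emph{The periodic Lam\'e functions} and \emph{Further investigations into
the periodic Lam\'e functions}, Proc. Roy. Soc. Edinburgh \textbf{60} (1940).

\bibitem{KI} H. A. Kramers, G. P. Ittmann, \emph{Zur Quantelung des asymmetrischen Kreisels}, Z. Phys.
\textbf{53} (1929).

\bibitem{Lauret} E. A. Lauret, \emph{The smallest Laplace eigenvalue of homogeneous 3-spheres},
arXiv:1801.04259.

\bibitem{LSS1} S. Lin, B. Schmidt, C. Sutton, \emph{Geometric structures and the Laplace spectrum},
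arXiv:1905.11454.

\bibitem{LSS2} S. Lin, B. Schmidt, C. Sutton, \emph{Geometric structures and the Laplace spectrum,
part II}, arXiv:1910.14118.

\bibitem{Milnor} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math.
\textbf{21} (1976).

\bibitem{Varadhan} S. R. S. Varadhan, \emph{On the behavior of the fundamental solution of the heat
equation with variable coefficients}, Comm. Pure Appl. Math. \textbf{20} (1967).

\bibitem{Watson} J. K. G. Watson, \emph{The asymptotic asymmetric-top rotational partition function},
Mol. Phys. \textbf{65} (1988).

\bibitem{Wolf} J. A. Wolf, \emph{Isospectrality for spherical space forms}, Results Math. \textbf{40}
(2001).

\bibitem{Yamamoto} Y. Yamamoto, \emph{On the number of lattice points in the square $|x|+|y|\le u$ with
a certain congruence condition}, Osaka J. Math. \textbf{17} (1980).

\bibitem{Yu} J. Yu, \emph{A strong multiplicity one theorem for dimension data}, arXiv preprint, 2021.

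\end{thebibliography}

\end{document}
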